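\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\X}{{\mathcal X}}

\begin{document}

\begin{flushleft}
{\Large\bf A residue proof of the product formula for the normalized Mumford form}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Ichikawa expressed the normalized Mumford form in Schottky coordinates by the infinite products of Zograf and of McIntyre--Takhtajan. We prove this formula by a computation of residues, for every tautological line bundle and every genus $g>1$. The proof uses no Quillen metric, no arithmetic Riemann--Roch theorem and no factorization formula for determinants of Laplacians. It also supplies a power of the first multiplier which is missing from the printed formula.

\vspace{3ex}
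\noindent{\bf 1. Introduction}
\vspace{2ex}

\noindent
Let $g>1$, and let $\lambda_k$ be the determinant of the bundle of regular $k$-differentials on the moduli stack $\M_g$ of curves. Put $d_k=6k^2-6k+1$. Mumford \cite{Mu2} found an isomorphism $\mu_{g,k}:\lambda_k\to\lambda_1^{\otimes d_k}$, and its extension to stable curves over ${\mathbb Z}$ fixes it up to a sign. The main theorem of Ichikawa \cite[Theorem 3.4]{I3} computes $\mu_{g,2}$ for a normalized Schottky group whose generators have multipliers $y_1,\dots,y_g$. We prove it in the form
\begin{equation}\label{main}
\mu_{g,2}\bigl(\omega^{(2)}\bigr)=\pm\, y_1\det(\Lambda_{g,2})\,\frac{F_1^{13}}{F_2}\,\omega^{\otimes 13}.
\end{equation}
Here $\omega$ is the exterior product of the normalized abelian differentials, $\omega^{(2)}$ is that of $3g-3$ of their products, $\Lambda_{g,2}$ is the matrix of Eichler integrals of these products, and $F_1,F_2$ are infinite products. The factor $y_1$ is not printed in \cite{I3}. The final Remark shows that it is necessary, unless it is absorbed into the trivialization of the boundary line bundle.

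The proof in \cite{I3} first obtains the formula up to a constant from three analytic theorems: the arithmetic Riemann--Roch isometry \cite{D}, Zograf's factorization formula \cite{Z}, and that of McIntyre--Takhtajan \cite{McT}. It then finds the constant by expanding $\det(\Lambda_{g,2})$. In \cite{I2}, which treats all $k$, a degeneration argument replaces the expansion, but the same three theorems are needed.

Our purpose is to dispense with these theorems and with the expansion. The key is to allow a pole of order $2k-1$ at one point. This does not change $\lambda_k$, and it lets us normalize $k$-differentials by their periods in the same way for all $k\geq 1$. The residue theorem then shows that the logarithmic derivative of the quotient of the two sides of (\ref{main}) is independent of the uniformization. It is therefore a closed $1$-form on $\M_g$, and we show that it vanishes. The constant comes from partial fractions on a rational nodal curve. Apart from the definition of $\mu_{g,k}$, standard deformation theory and the generalized Tate curve, we use only the two classical facts on $\M_g$ stated in 3.1.

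Several ideas come from earlier work. The product formula appears in physics as the multiloop string measure \cite{DFLS}. The Poincar\'e series of 2.2 goes back to Bers \cite{B}. The stress-energy tensor of 2.3, and its use in differentiating the infinite products, come from Martinec \cite{Ma}, Zograf, and McIntyre--Takhtajan \cite{McT}. The cancellation of Schwarzian derivatives is the mechanism behind the flat connection on $\lambda_k\otimes\lambda_1^{-d_k}$ of Kontsevich \cite{K} and Beilinson--Schechtman \cite{BS}. Related Virasoro methods are applied to vertex algebras in \cite{CC,TW}. We prove directly what we need of these ideas.

\vspace{3ex}
\noindent{\bf 2. Normalized differential and its variation}
\vspace{2ex}

\noindent{\it 2.1. Schottky groups.}
Take distinct $x_{\pm1},\dots,x_{\pm g}\in{\mathbb C}$ and small $y_1,\dots,y_g\in{\mathbb C}$. The parameters $(x,y)$ range over a connected neighborhood $U$ of the locus $y=0$, which we shrink when necessary. Let $U^*\subset U$ be the part where $y_1\cdots y_g\ne0$. On $U^*$ define M\"obius maps $\gamma_{\pm i}$ and discs $D_{\pm i}$ by
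$$
\zeta_{\pm i}=\frac{z-x_{\pm i}}{z-x_{\mp i}},\qquad
\zeta_i\circ\gamma_i=y_i\zeta_i,\qquad \gamma_{-i}=\gamma_i^{-1},\qquad
D_{\pm i}=\{|\zeta_{\pm i}|<|y_i|^{1/2}\}.
$$
The $\gamma_i$ generate a Schottky group $\Gamma$, which uniformizes a Riemann surface $R_\Gamma$. The complement $D\ni\infty$ of the $2g$ discs is a closed fundamental domain. We may assume that $|\gamma_l'|<1/2g$ on $D_m$ for $m\ne-l$. Then the series and products below converge absolutely and locally uniformly.

Denote by $q_\gamma,a_\gamma,b_\gamma$ the multiplier and the attractive and repulsive fixed points of $\gamma\neq1$. If $\gamma=\gamma_l\cdots\gamma_m$ is a reduced word, then
\begin{equation}\label{where}
a_\gamma\in D_l,\qquad b_\gamma,\ \gamma^{-1}(\infty)\in D_{-m}.
\end{equation}
We write
$$
(f|_k\gamma)(z)=f(\gamma z)\gamma'(z)^k,\qquad
[f]_l=\frac1{2\pi\sqrt{-1}}\oint_{\partial D_l}f(z)\,dz .
$$
Since $\gamma_l$ maps $\partial D_{-l}$ to $\partial D_l$ and reverses the orientation, $[f]_l=-[f|_1\gamma_l]_{-l}$.

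For $k\ge1$ put $Z_k=\prod_{\{\gamma\}}\prod_{m\ge k}(1-q_\gamma^m)$, where $\{\gamma\}$ runs over the primitive conjugacy classes of $\Gamma$. A primitive class of length $r$, and each of its powers, contains exactly $r$ cyclically reduced words. Hence
\begin{equation}\label{logZ}
\log Z_k=-\sum_\gamma\frac{t(\gamma)}{{\rm length}(\gamma)},\qquad t(\gamma)=\frac{q_\gamma^k}{1-q_\gamma},
\end{equation}
where the sum is over all nonempty cyclically reduced words.

The marked group $\Gamma$ has a unique {\it normalized} conjugate, for which $x_1=0$, $x_{-1}=\infty$, $x_2=1$. The products of Zograf and of McIntyre--Takhtajan are
$$
F_1=Z_1,\qquad F_k=(1-y_2^{k-1})\prod_{j=1}^{k-1}(1-y_1^j)^2\cdot Z_k\quad(k>1).
$$

\vspace{1ex}
\noindent{\it 2.2. Periods of differentials with one pole.}
For a compact Riemann surface $R$ of genus $g$ with canonical bundle $K$, and a point $p_0\in R$, put
$$
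W_k=H^0\bigl(R,K^k((2k-1)p_0)\bigr),\qquad n_k=\dim W_k=(2k-1)g .
$$
We have $W_1=H^0(K)$. For $k>1$, taking the polar part at $p_0$ gives an exact sequence
\begin{equation}\label{polar}
0\to H^0(K^k)\to W_k\to{\mathbb C}^{2k-1}\to0 .
\end{equation}
A change of local coordinate acts on ${\mathbb C}^{2k-1}$ by a triangular matrix with diagonal $c^{k-1},c^{k-2},\dots,c^{1-k}$, so with determinant $1$. Thus $\det W_k=\lambda_k$ canonically for all $k\ge1$.

On $R_\Gamma$ we take $p_0=\infty$. Then $W_k$ consists of the $\psi(z)dz^k$ such that $\psi|_k\gamma=\psi$ for $\gamma\in\Gamma$, $\psi$ is holomorphic on $D$, and $\psi(\infty)=0$. Let $P$ be the space of polynomials of degree $\le2k-2$. The group $PGL_2({\mathbb C})$ acts on $P$ by $|_{1-k}$, with determinant $1$. Put
$$
H_\gamma(z,w)=\frac{\gamma'(z)^k}{\gamma z-w},\qquad G(z,w)=\sum_{\gamma\in\Gamma}H_\gamma(z,w).
$$
In $z$, this is a $k$-differential on $R_\Gamma$ with a simple pole at $w$ and a pole of order $2k-1$ at $\infty$. In $w$ it satisfies
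\begin{equation}\label{quasi}
G(z,\cdot)|_{1-k}\gamma-G(z,\cdot)\in P\qquad(\gamma\in\Gamma).
\end{equation}
Indeed, if $\gamma u=(au+b)/(cu+d)$, then
$$
\frac{\gamma'(u)^k\gamma'(w)^{1-k}}{\gamma u-\gamma w}=\frac1{u-w}\left(\frac{cw+d}{cu+d}\right)^{2k-1},
$$
which differs from $1/(u-w)$ by an element of $P$.

\vspace{2ex}
\noindent{\bf Lemma 2.1.}
{\it Let $f$ be holomorphic near $D$ with $f(\infty)=0$, and assume that $[f\chi]_i=0$ for all $\chi\in P$ and $1\le i\le g$. Then for $p\neq\infty$ in the interior of $D$,}
$$
f(p)=\sum_{i=1}^g\bigl[(f-f|_k\gamma_i)\,G(p,\cdot)\bigr]_{-i}.
$$

\noindent{\it Proof.}
The function $E=G(p,\cdot)$ vanishes at $\infty$, and its only pole on $D$ is at $p$, with residue $-1$. Hence $f(p)=\sum_i([fE]_i+[fE]_{-i})$. By (\ref{quasi}) and the assumption,
$[fE]_i=[f\cdot(E|_{1-k}\gamma_{-i})]_i=-[(f|_k\gamma_i)E]_{-i}$. \ $\square$

\vspace{2ex}
By the lemma, an element of $W_k$ vanishes if its $n_k$ periods $[\psi z^j]_i$ ($1\le i\le g$, $0\le j\le2k-2$) vanish. So these periods form a basis of $W_k^*$, which identifies $W_k^*$ with $P^g$. Let $\psi_1,\dots,\psi_{n_k}$ be the dual basis, and put
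$$
\theta_k=\psi_1\wedge\dots\wedge\psi_{n_k}\in\lambda_k,\qquad \sigma_k=Z_k\theta_k .
$$
For $k=1$ we get the normalized abelian differentials $\omega_1,\dots,\omega_g$, so $\theta_1=\omega$.

For $k>1$ and a normalized group, the Eichler integrals used in \cite{I3} are
$$
\Psi_{i,j}(\psi)=[\psi\cdot(z-x_i)^j]_i\qquad(\psi\,dz^k\in H^0(K^k)).
$$
The indices are $(1,k-1)$, $(2,j)$ with $1\le j\le2k-2$, and $(i,j)$ with $3\le i\le g$, $0\le j\le2k-2$. Put $r_k=k(k-1)/2$.

\vspace{2ex}
\noindent{\bf Proposition 2.2.}
{\it The element $\sigma_k$ depends only on the conjugacy class of the marked group $\Gamma$. For $k>1$ the $\Psi_{i,j}$ form a basis of $H^0(K^k)^*$, and the exterior product $\psi^{(k)}$ of the dual basis satisfies}
$$
\sigma_k=\pm\,y_1^{-r_k}F_k\,\psi^{(k)}.
$$

\noindent{\it Proof.}
The case $k=1$ is clear, so let $k>1$. The coefficients of the polar part of $\psi\in W_k$ are, up to sign, the residues of $\psi z^jdz$ at $\infty$. For $\chi\in P$,
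$$
-\Res_\infty\psi\chi\,dz=\sum_{i=1}^g\bigl[\psi\cdot(\chi-\chi|_{1-k}\gamma_{-i})\bigr]_i .
$$
So the dual of (\ref{polar}) is
$$
0\to P\stackrel{\partial}{\to}P^g\to H^0(K^k)^*\to0,\qquad \partial\chi=(\chi-\chi|_{1-k}\gamma_{-i})_i ,
$$
and $\theta_k^{-1}$ is, up to a fixed sign, the quotient of the monomial volume elements of $P^g$ and $P$. This description is invariant under conjugation, since $PGL_2({\mathbb C})$ preserves the volume of $P$.

Now normalize $\Gamma$. The polynomials defining the $\Psi_{i,j}$ span a subspace $V\subset P^g$. As coordinates of $(\chi_i)\in P^g/V$ take the coefficients of $z^j$ ($j\ne k-1$) in $\chi_1$, and $\chi_2(1)$. The map $\partial:P\to P^g/V$ is then triangular, with determinant
$$
\kappa=\pm(1-y_2^{k-1})\prod_{j\ne k-1}(1-y_1^{k-1-j})=\pm\,y_1^{-r_k}F_k/Z_k\neq0 .
$$
Hence $\bigwedge\Psi_{i,j}=\pm\kappa\,\theta_k^{-1}$, that is, $\theta_k=\pm\kappa\,\psi^{(k)}$. \ $\square$

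\vspace{2ex}
\noindent{\it 2.3. Variational formula.}
Let $(R,p_0)$ be arbitrary. Choose further distinct points $p_1,\dots,p_{n_k}$ such that evaluation at them is bijective on $W_k$. Then the line bundle ${\mathcal L}=K^k((2k-1)p_0-\sum_{j\ge1}p_j)$ has no cohomology. By the K\"unneth formula, ${\mathcal L}\boxtimes(K\otimes{\mathcal L}^{-1})$ has a unique meromorphic section whose only pole is simple, lies along the diagonal, and has residue $1$. This is the Szeg\H{o} kernel $S(z,w)\,dz^kdw^{1-k}$ of ${\mathcal L}$, and it varies holomorphically with $(R,p_j)$. In a local coordinate put
$$
\tau(H)=\bigl((k-1)\partial_zH+k\,\partial_wH\bigr)\big|_{w=z},\qquad
T_k=\tau\Bigl(S-\frac1{z-w}\Bigr).
$$
If the coordinate is centered at $p_j$, then $S=(z/w)^m\bigl(1/(z-w)+\mbox{holomorphic}\bigr)$ for an integer $m$. So $T_k$ has at most double poles at the $p_j$, and it is holomorphic elsewhere.

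Under a change of coordinate $z=\varphi(u)$, $T_k$ becomes
\begin{equation}\label{schw}
T_k(\varphi(u))\,\varphi'(u)^2+\frac{d_k}6\{\varphi,u\},
\end{equation}
where $\{\varphi,u\}$ is the Schwarzian derivative. Indeed, $\tau$ takes holomorphic kernels of weight $(k,1-k)$ to quadratic differentials, by the chain rule. For the singular part put $\rho=k-\frac12$ and $\ell=\log\varphi'$. Then
$$
\frac{\varphi'(u+\frac s2)^k\varphi'(u-\frac s2)^{1-k}}{\varphi(u+\frac s2)-\varphi(u-\frac s2)}-\frac1s
=\rho\,\ell'+\Bigl(\frac{\rho^2\ell'^2}2+\frac{\{\varphi,u\}}{12}\Bigr)s+O(s^2).
$$
The operator $\tau=(\rho\,\partial_u-\partial_s)|_{s=0}$ sends this to $(\rho^2-\frac1{12})\{\varphi,u\}$, as claimed.

Return to $R_\Gamma$ with $p_0=\infty$. Take $p_1,\dots,p_{n_k}$ in the interior of $D$, with nonzero tangent vectors $u_j\partial_z$, and put
$$
\Phi_k=Z_k\det\bigl(\psi_a(p_j)\,u_j^k\bigr).
$$

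\noindent{\bf Proposition 2.3.}
{\it Replace $\gamma_i$ by $\gamma_i\circ\exp(\epsilon v_i\partial_z)$, and move $(p_j,u_j)$ by $\exp(\epsilon s_j\partial_z)$, where $v_i$ and $s_j$ are polynomials of degree $\le2$ and $\le1$ respectively. Then, with $T_k$ computed in the coordinate $z$,}
\begin{equation}\label{ward}
\frac d{d\epsilon}\Big|_{\epsilon=0}\log\Phi_k=\sum_{i=1}^g[v_iT_k]_{-i}-\sum_{j\ge1}\Res_{p_j}s_jT_k\,dz .
\end{equation}

\noindent{\it Proof.}
Let $\phi_j\in W_k$ satisfy $\phi_j(p_l)=\delta_{jl}$. Comparing zeros and poles in $z$, we get
\begin{equation}\label{GS}
G(z,w)-S(z,w)=\sum_j\phi_j(z)G(p_j,w).
\end{equation}
Near $(p_j,p_j)$ this gives $S-1/(z-w)=\phi_j(z)/(w-p_j)+\mbox{holomorphic}$. So the polar part of $T_k$ at $p_j$ is $-k(z-p_j)^{-2}-\phi_j'(p_j)(z-p_j)^{-1}$. The derivative of $\log\Phi_k$ along $s_j$ is $\phi_j'(p_j)s_j(p_j)+ks_j'$, which agrees with (\ref{ward}).

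It remains to vary a single $\gamma_i$ by $v=v_i$. A dot denotes the derivative at $\epsilon=0$. Put $L_v=v\partial_z+kv'(z)$. Integration by parts along a closed contour gives
\begin{equation}\label{parts}
\oint(L_vH)(z,z)\,dz=-\oint v\,\tau(H)\,dz .
\end{equation}

First we differentiate the determinant. The periods of $\psi_a$ are constant, so Lemma 2.1 applies to $\dot\psi_a$. Differentiating the invariance of $\psi_a$, we find that $\dot\psi_a-\dot\psi_a|_k\gamma_l$ is $L_v\psi_a$ for $l=i$, and $0$ for the other $l>0$. Hence $\dot\psi_a(p)=[G(p,\cdot)L_v\psi_a]_{-i}$. Since $\psi_a=\sum_j\psi_a(p_j)\phi_j$, formulas (\ref{GS}) and (\ref{parts}) give
\begin{equation}\label{vardet}
\bigl(\log\det(\psi_a(p_j))\bigr)^{\displaystyle\cdot}=\sum_j[G(p_j,\cdot)L_v\phi_j]_{-i}=-[v\,\tau(G-S)]_{-i}.
\end{equation}

Next we differentiate $Z_k$. For a reduced word $\gamma\neq1$, let $t_v(\gamma)$ be the derivative of $t(\gamma\circ\exp(\epsilon v\partial_z))$. Put
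$$
e(\gamma)={\bf 1}(\gamma\mbox{ begins with }\gamma_{-i})-{\bf 1}(\gamma\mbox{ ends with }\gamma_i).
$$
Note that $e(\gamma)=0$ unless $\gamma$ is cyclically reduced. Differentiate (\ref{logZ}) letter by letter, and rotate each word so that the differentiated letter is a final $\gamma_i$ or an initial $\gamma_{-i}$. As $t$ is a class function, the rotations cancel the denominator, and
$$
(\log Z_k)^{\displaystyle\cdot}=\sum_{\gamma\ne1}e(\gamma)\,t_v(\gamma).
$$
We have $t(\gamma)=-\Res_{a_\gamma}H_\gamma(z,z)\,dz$, and replacing $\gamma$ by $\gamma\circ\exp(\epsilon v\partial_z)$ changes $H_\gamma$ at the rate $L_vH_\gamma$. So (\ref{parts}) gives $t_v(\gamma)=\Res_{a_\gamma}v\,\tau(H_\gamma)\,dz$. The rational form $v\,\tau(H_\gamma)\,dz$ is regular at $\infty$, and has poles only at $a_\gamma$, $b_\gamma$, $\gamma^{-1}(\infty)$. Its residues add up to $0$, so (\ref{where}) shows that $[v\,\tau(H_\gamma)]_{-i}=e(\gamma)\,t_v(\gamma)$. Therefore
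$$
(\log Z_k)^{\displaystyle\cdot}=\Bigl[v\,\tau\Bigl(G-\frac1{z-w}\Bigr)\Bigr]_{-i}.
$$
Adding (\ref{vardet}), we obtain $[vT_k]_{-i}$. \ $\square$

\vspace{3ex}
\noindent{\bf 3. Product formula for the Mumford form}
\vspace{2ex}

\noindent{\it 3.1. Mumford form and the moduli space.}
Let $\delta$ be the line bundle of the boundary divisor on the stack $\overline\M_g$ of stable curves over ${\mathbb Z}$. The normalized Mumford form is the isomorphism
$$
\mu_{g,k}:\lambda_k\stackrel\sim\longrightarrow\lambda_1^{\otimes d_k}\otimes\delta^{\otimes(-r_k)}
$$
on $\overline\M_g$, which is unique up to a sign \cite{Mu2,D}. (The exponential constant in \cite[Theorem 3.1]{I3} only rescales the metrics.) We use the canonical inclusion $\delta^{-1}\subset{\mathcal O}$. Thus $\mu_{g,k}$ is a map to $\lambda_1^{\otimes d_k}$ which vanishes to order $r_k$ along the boundary.

We need two classical facts on the complex orbifold $\M_g$.
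\begin{itemize}
\item[(a)] $H^1(\M_g,{\mathbb C})=0$ for $g\ge2$, because the mapping class group has finite abelianization \cite{Mu1}.
\item[(b)] For $g\ge3$, holomorphic functions on $\M_g$ are constant, because the boundary of the Satake compactification has codimension $\geq2$ \cite[Chapter 2]{HM}.
\end{itemize}

\noindent{\bf Lemma 3.1.}
{\it A holomorphic function $h$ on $\M_g$ is constant if it is bounded near the irreducible rational nodal curves in $\overline\M_g$.}

\vspace{2ex}
\noindent{\it Proof.}
By (b) we may assume $g=2$. Using the curves $w^2=\prod_{j=1}^6(z-e_j)$, regard $h$ as a symmetric function of six distinct numbers $e_j$. It is bounded near $(0,0,1,1,2,3)$. So its Laurent coefficients of negative order in $e_1-e_2$ vanish on an open set, and hence identically. By symmetry and Hartogs' theorem, $h$ extends to ${\mathbb C}^6$. It is invariant under scaling, so it is constant. \ $\square$

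\vspace{2ex}
\noindent{\it 3.2. Degeneration.}
The surfaces $R_\Gamma$ extend to a versal family of stable curves over $U$, obtained by joining neighborhoods of $x_i$ and $x_{-i}$ through the equation $\zeta_i\zeta_{-i}=y_i$. The fiber at $y=0$ is ${\mathbb P}^1$ with $x_i$ and $x_{-i}$ identified. Put $A={\mathbb Z}[x_l,\,1/(x_l-x_m)\ (l\neq m)]$. The formal completion of this family along $y=0$ comes from a stable curve over $A[[y]]$ with the same equations at the nodes. This is the generalized Tate curve \cite[Section 3]{I1}. In particular, $y_1\cdots y_g$ generates $\delta^{-1}$ over $A[[y]]$.

Lift $\gamma_{\pm i}$ to matrices over $A[y]$ with eigenvalues $1$ and $y_i$. For a cyclically reduced word $\gamma$, the determinant of the product of the lifts is the corresponding monomial in $y$. Its trace at $y=0$ is a product of ratios of differences $x_l-x_m$ with $l\ne m$, hence a unit of $A$. Since $q_\gamma/(1+q_\gamma)^2=\det/{\rm tr}^2$, the multiplier $q_\gamma$ lies in $A[[y]]$ and is divisible by that monomial. So $Z_k$ is holomorphic on $U$, and its expansion lies in $1+(y_1,\dots,y_g)A[[y]]$.

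\vspace{2ex}
\noindent{\bf Proposition 3.2.}
{\it For $k\ge1$, the section $(y_1\cdots y_g)^{r_k}\sigma_k$ extends holomorphically to $U$, and its restriction to $y=0$ generates $\lambda_k$ over $A$.}

\vspace{2ex}
\noindent{\it Proof.}
The spaces $W_k$ form a vector bundle on $U$, and the identification $\det W_k=\lambda_k$ is defined over $A$ at $y=0$. On fixed small circles about $x_i$ and $x_{-i}$, expand $\psi\in W_k$ as
$$
\psi\,dz^k=\sum_m c_{\pm i,m}\,\zeta_i^m\,(d\zeta_i/\zeta_i)^k .
$$
The $c_{\pm i,m}$ are holomorphic sections of $W_k^*$ on $U$, and invariance under $\gamma_i$ gives $c_{-i,m}=y_i^mc_{i,m}$ on $U^*$. The $c_{i,m}$ with $|m|<k$ are the periods against the image of the monomial basis of $P$ under the M\"obius map $\zeta_i$. Therefore
$$
\pm\,\theta_k^{-1}=\bigwedge_{i,\ |m|<k}c_{i,m}
=\pm(y_1\cdots y_g)^{r_k}\bigwedge_i\Bigl(\bigwedge_{0\le m<k}c_{i,m}\wedge\bigwedge_{-k<m<0}c_{-i,m}\Bigr).
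$$
At $y=0$, the space $W_k$ consists of the rational $\psi$ with $\psi(\infty)=0$ and poles of order $\le k$ at the $x_{\pm i}$, subject to $c_{i,0}=c_{-i,0}$. The functionals on the right are then exactly the coefficients of the polar parts. By partial fractions they form a basis of $W_k^*$ over $A$. Finally, $Z_k=1$ at $y=0$. \ $\square$

\vspace{2ex}
\noindent{\it 3.3. Product formula.}
We now compare the sections $\sigma_k$ and $\sigma_1$.

\vspace{2ex}
\noindent{\bf Proposition 3.3.}
{\it For $k>1$ we have $\mu_{g,k}(\sigma_k)=\pm\,\sigma_1^{\otimes d_k}$.}

\vspace{2ex}
\noindent{\it Proof.}
Define $f$ on $U^*$ by $\mu_{g,k}(\sigma_k)=f\sigma_1^{\otimes d_k}$. By Proposition 3.2, $f$ extends to a nowhere vanishing holomorphic function on $U$, and $f|_{y=0}$ is a unit of $A$. The only constant units of $A$ are $\pm1$, so it suffices to show that $f$ is constant. By Proposition 2.2, $f$ is locally the pullback of a function on $\M_g$.

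Let $\N$ be the moduli space of Riemann surfaces of genus $g$ with distinct points $p_0,\dots,p_{n_k}$ and a nonzero tangent vector at each. We require that evaluation be bijective on $W_k$ at $p_1,\dots,p_{n_k}$, and on $W_1$ at $p_1,\dots,p_g$. Then $\N$ is a connected manifold, and $\N\to\M_g$ is a surjective submersion of orbifolds with connected fibers.

Let $\nu_k\in\det W_k=\lambda_k$ and $\nu_1\in\lambda_1$ be the elements whose determinant of values on the respective tangent vectors is $1$. Define a nowhere vanishing holomorphic function $M$ on $\N$ by $\mu_{g,k}(\nu_k)=M\nu_1^{\otimes d_k}$.

The cotangent space of $\N$ is $H^0\bigl(R,K^2(2\sum_{j\ge0}p_j)\bigr)$. The Schwarzian terms in (\ref{schw}) cancel in $T_k-d_kT_1$, so $(T_k-d_kT_1)\,dz^2$ lies in this space. Thus
$$
\beta=d\log M+(T_k-d_kT_1)\,dz^2
$$
is a holomorphic $1$-form on all of $\N$, defined without any uniformization.

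Let $\X$ be the space of the data $(\Gamma,p_j,u_j)$ of 2.3 satisfying these requirements, with the tangent vector $\partial/\partial(1/z)$ at $p_0=\infty$. The map $\X\to\N$ is a submersion, because Schottky uniformization gives local coordinates on $\M_g$, and a conjugation puts $p_0$ and its tangent vector in the standard position. The variation in Proposition 2.3 reglues the surface by $v_i$ along $\partial D_{-i}$, and by $-s_j$ along a small circle about $p_j$. So its Serre duality pairing with a cotangent vector $Q\,dz^2$ is the right side of (\ref{ward}) with $Q$ in place of $T_k$. (We use this to fix the sign of the duality.)

On $\X$ we have $\sigma_k=\Phi_k\nu_k$ and $\sigma_1=\Phi_1\nu_1$, whence $f=M\Phi_k/\Phi_1^{d_k}$. Proposition 2.3, applied to $k$ and to $1$, now says that
$$
d\log f=\beta\quad\mbox{on }\X .
$$
Hence on a nonempty open subset of $\N$, the form $\beta$ is closed and vanishes along the fibers of $\N\to\M_g$. By analytic continuation both properties hold everywhere, so $\beta$ descends to a closed holomorphic $1$-form on $\M_g$. By (a), $\beta=dh$ for a holomorphic function $h$ on $\M_g$. Near each point of $y=0$, $h$ differs from $\log f$ by a constant, and so it is bounded there. By Lemma 3.1, $h$ is constant, and therefore so is $f$. \ $\square$

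\vspace{2ex}
Let $\omega^{(2)}$ be the exterior product of the $3g-3$ quadratic differentials
$$
\omega_l^2\ \ (1\le l\le g),\qquad \omega_1\omega_l\ \ (2\le l\le g),\qquad \omega_2\omega_l\ \ (3\le l\le g),
$$
and let $\Lambda_{g,2}$ be the matrix of their Eichler integrals $\Psi_{i,j}$. Let $\tilde A$ be the normalized version of $A$, in which $x_{-1}$ is omitted and $x_1=0$, $x_2=1$.

\vspace{2ex}
\noindent{\bf Theorem 3.4.}
{\it Let $g,k>1$, and let $\Gamma$ be a normalized Schottky group with small multipliers. Let $\eta_1,\dots,\eta_N$ be holomorphic $k$-differentials on $R_\Gamma$, where $N=(2k-1)(g-1)$. Then
$$
\mu_{g,k}(\eta_1\wedge\dots\wedge\eta_N)=\pm\,y_1^{r_k}\det\bigl(\Psi_{i,j}(\eta_a)\bigr)\,\frac{F_1^{d_k}}{F_k}\,\omega^{\otimes d_k}.
$$
In particular, {\rm(\ref{main})} holds. Moreover, {\rm(\ref{main})} is an identity over $\tilde A[[y_1,\dots,y_g]]$ for the generalized Tate curve, and it persists under analytic continuation on the Schottky space.}

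\vspace{2ex}
\noindent{\it Proof.}
We have $\eta_1\wedge\dots\wedge\eta_N=\det(\Psi_{i,j}(\eta_a))\,\psi^{(k)}$ and $\sigma_1=F_1\omega$. So the formula follows from Propositions 2.2 and 3.3. Each factor in (\ref{main}) is holomorphic at $y=0$, and its Taylor series in $y$ is its universal expression on the generalized Tate curve. Equality of the functions gives equality of these series and of their analytic continuations. \ $\square$

\vspace{2ex}
\noindent{\it Remark.}
The factor $y_1^{r_k}$ is absent from the formulas printed in \cite{I2,I3}, which do not specify a trivialization of $\delta$. Theorem 3.4 gives exactly the formula of \cite{I3} if $\delta^{-1}$ is trivialized by $y_1$.

With the canonical trivialization over $\M_g$ the factor cannot be dropped, and this can be seen without 2.3. By Propositions 2.2 and 3.2, $(y_2\cdots y_g)^{r_k}\psi^{(k)}$ generates $\lambda_k$ at $y=0$. So $\mu_{g,k}(\psi^{(k)})$ is a unit times $y_1^{r_k}\omega^{\otimes d_k}$, whereas $F_1^{d_k}/F_k$ is a unit.

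As a check, take $g=2$ and $b=x_{-2}$. The leading term of $\det(\Lambda_{2,2})$ found in \cite{I3} is $\pm y_2(b-2+b^{-1})$. Thus (\ref{main}) begins with $\pm y_1y_2(b-2+b^{-1})$. This is the leading term of Igusa's cusp form $\chi_{10}$, which is known to represent $\mu_{2,2}$.

\begin{thebibliography}{DFLS}

\bibitem[B]{B} L. Bers, Automorphic forms for Schottky groups, Adv. Math. 16 (1975), 332--361.

\bibitem[BS]{BS} A. Beilinson and V. Schechtman, Determinant bundles and Virasoro algebras, Comm. Math. Phys. 118 (1988), 651--701.

\bibitem[CC]{CC} S. Carpi and G. Codogni, Vertex operator algebras, partition functions and Teichm\"uller modular forms, arXiv:2605.26972.

\bibitem[D]{D} P. Deligne, Le d\'eterminant de la cohomologie, Contemp. Math. 67 (1987), 93--177.

\bibitem[DFLS]{DFLS} P. Di Vecchia, M. Frau, A. Lerda and S. Sciuto, A simple expression for the multiloop amplitude in the bosonic string, Phys. Lett. B 199 (1987), 49--56.

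\bibitem[HM]{HM} J. Harris and I. Morrison, Moduli of Curves, Graduate Texts in Math. 187, Springer, 1998.

\bibitem[I1]{I1} T. Ichikawa, Generalized Tate curve and integral Teichm\"uller modular forms, Amer. J. Math. 122 (2000), 1139--1174.

\bibitem[I2]{I2} T. Ichikawa, A product formula of Mumford forms, and the rationality of Ruelle zeta values for Schottky groups, arXiv:1409.1302.

\bibitem[I3]{I3} T. Ichikawa, An explicit formula of the normalized Mumford form, arXiv:1812.08331.

\bibitem[K]{K} M. Kontsevich, The Virasoro algebra and Teichm\"uller spaces, Funct. Anal. Appl. 21 (1987), 156--157.

\bibitem[Ma]{Ma} E. Martinec, Conformal field theory on a (super-)Riemann surface, Nuclear Phys. B 281 (1987), 157--210.

\bibitem[McT]{McT} A. McIntyre and L. Takhtajan, Holomorphic factorization of determinants of Laplacians on Riemann surfaces and a higher genus generalization of Kronecker's first limit formula, Geom. Funct. Anal. 16 (2006), 1291--1323.

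\bibitem[Mu1]{Mu1} D. Mumford, Abelian quotients of the Teichm\"uller modular group, J. Analyse Math. 18 (1967), 227--244.

\bibitem[Mu2]{Mu2} D. Mumford, Stability of projective varieties, Enseign. Math. 23 (1977), 39--110.

\bibitem[TW]{TW} M. Tuite and M. Welby, Genus $g$ Virasoro correlation functions for vertex operator algebras, arXiv:2503.05553.

\bibitem[Z]{Z} P. Zograf, Liouville action on moduli spaces and uniformization of degenerate Riemann surfaces, Leningrad Math. J. 1 (1990), 941--965; for the product expansion see \cite[Theorem 1]{McT}.

\end{thebibliography}

\end{document}
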